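\documentclass[reqno]{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\tr}{tr}

\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}

\title[The curvature integral: explicit bound and convergence]{An explicit bound and a convergence theorem\\for the curvature integral\\under an upper curvature bound}
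\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Riemannian $n$-manifold with sectional curvature $\le1$, injectivity radius $\ge r$, where $r\le\pi$, and volume $\le V$, we show that the total scalar curvature is at least $-c(n)V^2/r^{n+2}$, as a consequence of a sharp volume comparison.
We then prove that, under such bounds on curvature and injectivity radius, curvature tensors converge weakly along every Gromov-Hausdorff convergent sequence.
The first result makes a theorem of Fujioka explicit, and the second confirms his conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main results}\label{sec:main}

We prove two theorems on the curvature integral.
Throughout, manifolds are complete, connected, and of dimension $n\ge2$, and $\Sc$ stands for scalar curvature.
With $\omega_n$ the volume of the Euclidean unit ball, set
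\[v(r)=n\omega_n\int_0^r\sin^{n-1}t\,dt,\qquad w(r)=\frac{\omega_n}2\int_0^r(\sin t-t\cos t)\sin^{n-2}t\,dt.\]
We always take $0<r\le\pi$, as we may for a lower bound on injectivity radius.
In this range $v(r)$ and $w(r)$ are comparable to $r^n$ and $r^{n+2}$, respectively.

\begin{thm}\label{thm:main}
If an $n$-dimensional Riemannian manifold $M$ has sectional curvature $\le1$, injectivity radius $\ge r$, and volume $\le V$, then
\begin{equation}\label{eq:main}
\int_M\bigl(n(n-1)-\Sc\bigr)\le\frac1{w(r)}\int_M\bigl(\vol B(x,r)-v(r)\bigr)\,dx\le\frac{V(V-v(r))}{w(r)}.
\end{equation}
In particular,
\[\int_M\Sc\ge-c(n)\frac{V^2}{r^{n+2}}.\]
The first inequality in \eqref{eq:main} is an equality if and only if $M$ has constant curvature $1$, and its coefficient $1/w(r)$ is optimal for every $n$ and $r$.
\end{thm}

This improves the following theorem, whose proof is by contradiction and gives no value for the constant.

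\begin{thm}[Fujioka {\cite[1.1]{F}}]\label{thm:fuj}
For $M$ as above, $\int_M\Sc$ has a lower bound depending only on $n$, $r$, and $V$.
\end{thm}

Theorem \ref{thm:fuj} is the counterpart of Petrunin's upper bound \cite{Pet} under a lower curvature bound.
For recent refinements on that side, see \cite{GLL}, \cite{JL}, and \cite{Hu}.
We do not know whether the quadratic growth in \eqref{eq:main} as $V\to\infty$ is optimal.

The proof of Theorem \ref{thm:main} is local, and it also controls the curvature tensor $\Rm$ at small scales.

\begin{cor}\label{cor:loc}
If $M$ has sectional curvature $\le1$ and injectivity radius $\ge r$, then for every $p\in M$ and $0<s\le r/3$,
\[\int_{B(p,s)}|\Rm|\le c(n)\left(\frac{\vol B(p,r)}{r^n}\right)^2s^{n-2}.\]
\end{cor}

Our second theorem upgrades boundedness to convergence.
Lebedeva-Petrunin \cite{LP} proved that curvature tensors converge weakly along noncollapsing sequences with a lower sectional curvature bound.
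Fujioka \cite[1.5]{F} conjectured the same under an upper bound, and we prove this conjecture.
As recalled in \cite{F}, the case $n=2$ goes back to Alexandrov-Zalgaller \cite{AZ}.

Let $C_\theta$ be the Euclidean cone over a circle of length $\theta$.
We divide a limit space $X$ into the set $X^\circ$ of points with tangent cone $\R^n$, the set $X'$ of points with tangent cone $\R^{n-2}\times C_\theta$ for some $\theta=\theta(x)>2\pi$, and the remaining set $X''$.
As in \cite{LP}, the curvature tensor is written in a dual form $\mathfrak q$, which assigns a measure to two $(n-2)$-tuples of test functions; see Section \ref{sec:ten}.

\begin{thm}\label{thm:conv}
Let $M_j$ be $n$-dimensional Riemannian manifolds with sectional curvature $\le1$ and injectivity radius $\ge r$ that converge to a proper metric space $X$ in the pointed Gromov-Hausdorff topology.
Then the measures $\Sc\cdot\vol$ on $M_j$ converge weakly to a signed Radon measure $\mathfrak s_X$, and the curvature tensors $\mathfrak q_{M_j}$ converge weakly to a measure-valued tensor $\mathfrak q_X$.
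These limits do not depend on the sequence $M_j$, and they have the following properties.
\begin{enumerate}
\item They vanish on $X''$.
\item On $X'$ they are given by
\[\mathfrak s_X=2(2\pi-\theta)\Hm^{n-2},\qquad\mathfrak q_X(f;h)=(2\pi-\theta)\det\bigl(\langle\nabla^\top f_k,\nabla^\top h_l\rangle\bigr)\Hm^{n-2},\]
where $\nabla^\top$ is the gradient along the factor $\R^{n-2}$ of the tangent cone.
\item On any open set where $X$ is a smooth Riemannian manifold, they agree with the usual scalar curvature measure and curvature tensor.
\end{enumerate}
\end{thm}

The class of manifolds in Theorem \ref{thm:main} is Gromov-Hausdorff precompact \cite[\S2.3]{F}.
Integrating the constant function $1$, we therefore get a second strengthening of Theorem \ref{thm:fuj}.

\begin{cor}
For fixed $n$, $r$, and $V$, the total scalar curvature extends to a continuous function on the compact Gromov-Hausdorff closure of this class.
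\end{cor}

\subsection{Analogies and differences}\label{sec:ad}

Here we explain what is taken from earlier work and what is done differently.

The proof of Theorem \ref{thm:fuj}, following \cite{Pet}, is an induction over intersections of metric spheres.
One of its ingredients is that the Gauss-type term in the Bochner formula is nonnegative for a convex sphere.
We use the same sign, but along a single geodesic, where it bounds the Jacobian of the exponential map from below in terms of Ricci curvature.
Averaging over the geodesic flow then replaces the induction.
This use of Liouville's theorem goes back to Green \cite{Gr} and Berger.
The closest work we know is Kwong's \cite{Kw:av}, where the same averaging bounds the mean volume of balls from \emph{above} in terms of total scalar curvature.
We need a bound from below.
For other quantitative versions of G\"unther's inequality, see \cite[\S4]{Kw:q}.

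The plan for Theorem \ref{thm:conv} is that of Lebedeva-Petrunin \cite{LP}.
From them we take the dual tensor, the separate treatment of $X''$, $X'$, and $X^\circ$, and the idea of handling $X'$ by a blow-up together with the Bochner and Gauss-Bonnet formulas.
The structure theory of the limit space is due to Lytchak-Nagano \cite{LN:geo}, \cite{LN:top}.

The main difference occurs on $X^\circ$.
There the argument of \cite{LP} is an induction on dimension, which relies on the fact that a convex hypersurface inherits a lower curvature bound.
Upper bounds are not inherited (cf.\ \cite[1.6]{F}).
Instead we compute in distance coordinates, as in Perelman's calculus \cite{Per}.
Convexity of the coordinate functions gives an $L^1$ bound on the part of the curvature tensor that is quadratic in the Christoffel symbols.
An algebraic identity (Lemma \ref{lem:div}), in the spirit of compensated compactness \cite{Tar}, expresses this part through the linear part, up to a divergence.
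This works in all dimensions at once.

\step{Organization}
Section \ref{sec:pre} collects what we need about convex functions and limit spaces, and defines the convergence of tensors.
Section \ref{sec:av} proves Theorem \ref{thm:main} and Corollary \ref{cor:loc}, and Section \ref{sec:prf} proves Theorem \ref{thm:conv}.
Four lemmas from algebra and measure theory are postponed to Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $|xy|$ for distance, $|p\cdot|$ for the distance function from $p$, $B(p,s)$ for the open ball, and $\lambda X$ for the space $X$ with distances multiplied by $\lambda$.
The $k$-dimensional Hausdorff measure is $\Hm^k$.
Sectional curvature is denoted by $K$.
We regard $\Rm$ as a symmetric bilinear form on bivectors, with $\Rm(\sigma,\sigma)=K(\sigma)$ for a unit simple bivector $\sigma$.
Constants $c(n)$ depend only on $n$.
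When a sequence is under discussion, constants $C$ do not depend on its index.

\subsection{Bochner formula}\label{sec:boc}

For a symmetric bilinear form $A$ on a Euclidean space with eigenvalues $\lambda_k$, set
\[G(A)=(\tr A)^2-|A|^2=\sum_{k\neq l}\lambda_k\lambda_l.\]
For a function $u$ we abbreviate $G(\Hess u)$ to $G(u)$.
Given vectors $v_1,v_2$, write $A_{\alpha\beta}=A(v_\alpha,v_\beta)$ and define the mixed determinant
\[D(A,B)=\tfrac12(A_{11}B_{22}+A_{22}B_{11})-A_{12}B_{12}.\]
If $A^1,\dots,A^m$ are nonnegative forms with sum $A$, then the numbers $D(A^k,A^l)$ are nonnegative and add up to $D(A,A)$.
Hence
\begin{equation}\label{eq:mix}
0\le D(A^k,A^l)\le|v_1\wedge v_2|^2\,G(A).
\end{equation}

\begin{lem}\label{lem:boc}
Let $u$ be a smooth convex function on an open subset of a Riemannian manifold, and let $\phi\ge0$ be a Lipschitz function with compact support in this subset.
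Then $|\Hess u|\le\Delta u$, $G(u)\ge0$, and
\begin{gather}
\int\phi\,\Delta u\le\int|\nabla\phi||\nabla u|,\label{eq:lap}\\
\int\phi\bigl(G(u)-\Ric(\nabla u,\nabla u)\bigr)\le\int|\nabla\phi||\nabla u|\,\Delta u.\label{eq:boc}
\end{gather}
\end{lem}

\begin{proof}
The pointwise statements hold because $\Hess u\ge0$, and \eqref{eq:lap} is integration by parts.
By the Bochner formula, the vector field $\Delta u\,\nabla u-\nabla_{\nabla u}\nabla u$ has divergence $G(u)-\Ric(\nabla u,\nabla u)$.
Its norm is at most $|\nabla u|\Delta u$, which gives \eqref{eq:boc}.
\end{proof}

\subsection{GCBA spaces}\label{sec:gcba}

A convergent sequence $(M_j,o_j)\to(X,o)$ as in Theorem \ref{thm:conv} will be called a \textit{smoothing}.
We realize it as Hausdorff convergence on bounded sets in a common proper metric space.
Weak convergence of measures is tested against compactly supported continuous functions on that space.
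A \textit{partial limit} is the limit of a subsequence.

The spaces $M_j$ and $X$ are geodesically complete and CAT($\pi^2/r^2$).
In particular, $X$ is a GCBA space in the sense of \cite{LN:geo}.
We use the following basic facts from \cite[\S\S3--5]{LN:geo}.
Angles are upper semicontinuous under convergence.
Every direction at $x\in X$ is tangent to a geodesic, and $(s^{-1}X,x)$ converges to the tangent cone $T_x$ as $s\to0$.
If $0<|px|<r$ and $\xi$ is the direction from $x$ to $p$, then by the first variation formula $s^{-1}(|p\cdot|-|px|)$ converges to the differential $d_x|p\cdot|=-\langle\xi,\cdot\rangle$ on $T_x$.

We also need two deeper results.

\begin{thm}[Lytchak-Nagano]\label{thm:LN}
Let $M_j\to X$ be a smoothing.
\begin{enumerate}
\item For $1\le k<n$, every $k$-th iterated space of directions of $X$ is homeomorphic to $\mathbb S^{n-k}$ \textup{(\cite[1.3, \S7]{LN:top})}.
\item For $k\ge1$, the set of points whose tangent cone has no direct factor $\R^k$ is a countable union of sets bi-Lipschitz equivalent to compact subsets of $\R^{k-1}$ \textup{(\cite[1.6]{LN:geo})}.
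\end{enumerate}
\end{thm}

By (1), a tangent cone with a factor $\R^{n-2}$ is $\R^{n-2}\times C_\theta$ for some $\theta\ge2\pi$.
It has a factor $\R^{n-1}$ only if $\theta=2\pi$.
Thus (2) shows that $X\setminus X^\circ$ is countably $(n-2)$-rectifiable and
\begin{equation}\label{eq:null}
\Hm^{n-1}(X\setminus X^\circ)=0,\qquad\Hm^{n-2}(X'')=0.
\end{equation}
For $n=2$ the set $X''$ is empty.
All three strata are Borel, since the pointed unit ball of $T_x$ is the limit of the balls $s^{-1}\bar B(x,s)$, each of which depends continuously on $x$.

\subsection{Measure-valued tensors}\label{sec:ten}

We adapt the definitions of \cite[\S2]{LP}.
A \textit{test function} on $X$ is a function
\[f=\Phi(|p_1\cdot|,\dots,|p_k\cdot|),\]
where $\Phi\in C^1(\R^k)$ and each $\partial_l\Phi(t)$ vanishes for $t_l$ outside a compact subset of $(0,r)$.
A $C^1$ function of finitely many test functions is again a test function.
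A \textit{measure-valued tensor} is a multilinear map from tuples of test functions to signed Radon measures that satisfies the chain rule in each argument.

Call a direction $\xi$ at $x$ \textit{Euclidean} if $T_x$ splits off a line through the vertex in the direction $\xi$.
In this case there is exactly one direction $-\xi$ at angle $\pi$ from $\xi$, and $\angle(\xi,\eta)+\angle(-\xi,\eta)=\pi$ for every direction $\eta$.
The differential $d_xf$ of a test function is linear on any Euclidean factor of $T_x$.
This defines $\nabla^\top f$ on $X'$.

\begin{dfn}\label{dfn:lift}
A \textit{lift} of a test function $f$ is a sequence of uniformly Lipschitz $C^1$ functions $f^j$ on $M_j$ converging to $f$ such that
\[\langle\nabla f^j,\nabla|a_j\cdot|\rangle(y_j)\to-d_xf(\xi)\]
whenever $y_j\to x$, $a_j\to a$, $0<|ax|<r$, and the direction $\xi$ from $x$ to $a$ is Euclidean.
\end{dfn}

By Lemma \ref{lem:ang} below, $\Phi(|p_1^j\cdot|,\dots,|p_k^j\cdot|)$ is a lift of $f$ for any $p_l^j\to p_l$.

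For tuples $f=(f_1,\dots,f_{n-2})$ and $h=(h_1,\dots,h_{n-2})$ of $C^1$ functions on a Riemannian manifold $M$, set
\[\mathfrak q_M(f;h)=\Rm\bigl(*(\nabla f_1\wedge\dots\wedge\nabla f_{n-2}),*(\nabla h_1\wedge\dots\wedge\nabla h_{n-2})\bigr)\cdot\vol,\]
where $*$ is the Hodge star for either local orientation.
This carries the same information as $\Rm$.
We say that $\mathfrak q_{M_j}$ \textit{converges weakly} to $\mathfrak q_X$ if $\mathfrak q_{M_j}(f^j;h^j)$ converges weakly to $\mathfrak q_X(f;h)$ for all tuples of test functions and all their lifts.

\begin{rem}
In \cite{LP}, distance functions are averaged to make them differentiable.
Within the injectivity radius this is unnecessary.
The condition in Definition \ref{dfn:lift} is the case $\delta=0$ of the condition defining $C^1$-delta convergence in \cite{LP}.
\end{rem}

\subsection{Strainers}\label{sec:str}

Fix a smoothing $M_j\to X$.
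The lemmas in this subsection are versions of known properties of strainers \cite{LN:geo}.
We prove them in the form we need.

\begin{lem}\label{lem:ang}
Let $y_j\to x$, $a_j\to a$, and $p_j\to p$, where $|ax|,|px|\in(0,r)$.
If the direction from $x$ to $a$ is Euclidean, then $\angle a_jy_jp_j\to\angle axp$.
\end{lem}

\begin{proof}
Extend the geodesic $a_jy_j$ beyond $y_j$ by a fixed small length to a point $\bar a_j$.
Passing to a subsequence, assume $\bar a_j\to\bar a$.
Then $\angle ax\bar a=\pi$, so
\[\angle axp+\angle\bar axp=\pi=\angle a_jy_jp_j+\angle\bar a_jy_jp_j.\]
Both angles are upper semicontinuous, hence both converge.
\end{proof}

Suppose $T_x$ has a factor $\R^k$ with orthonormal basis $e_1,\dots,e_k$.
Choose points $a_l,\bar a_l\in B(x,r/10)\setminus\{x\}$ in the directions $-e_l,e_l$, respectively, and sequences $x_j\to x$, $a_l^j\to a_l$, $\bar a_l^j\to\bar a_l$.
Suppressing the index $j$, we call
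\[u_l=|a_l^j\cdot|-|a_l^jx_j|,\qquad\bar u_l=|\bar a_l^j\cdot|-|\bar a_l^jx_j|\qquad(1\le l\le k)\]
the \textit{strainer functions} at $x$.
They are smooth and convex on a ball of fixed radius around $x_j$.

\begin{lem}\label{lem:str}
For every $\varepsilon>0$ there is $s>0$ such that, for all large $j$, we have
\begin{equation}\label{eq:str1}
|\langle\nabla u_l,\nabla u_{l'}\rangle-\delta_{ll'}|\le\varepsilon,\qquad|\nabla u_l+\nabla\bar u_l|\le\varepsilon
\end{equation}
on $B(x_j,s)$, and for distinct points $p,q$ of this ball,
\begin{equation}\label{eq:str2}
\left|\frac{u_l(q)-u_l(p)}{|pq|}-\langle\nabla u_l,\nabla|p\cdot|\rangle(q)\right|\le2\varepsilon.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:ang}, the left-hand sides in \eqref{eq:str1} tend to $0$ along every sequence $y_j\to x$.
This gives \eqref{eq:str1}.
For small $s$ the ball is convex.
Along the unit speed geodesic from $p$ to $q$, the derivatives of $u_l$ and $\bar u_l$ are nondecreasing and their sum lies in $[-\varepsilon,\varepsilon]$.
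So each of them varies by at most $2\varepsilon$, and \eqref{eq:str2} follows.
\end{proof}

\begin{lem}\label{lem:chart}
Let $x\in X^\circ$ and $0<\varepsilon\le1$.
For small $s>0$ and all large $j$, the map $F_j=(u_1,\dots,u_n)$ is a $(1+\varepsilon)$-bi-Lipschitz diffeomorphism from $B(x_j,s)$ onto an open subset of $\R^n$ containing $B(0,s/2)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:str} with a much smaller $\varepsilon$.
By \eqref{eq:str1}, the differential of $F_j$ is almost an isometry.
By \eqref{eq:str2}, the ratio $|F_j(q)-F_j(p)|/|pq|$ is then almost $1$.
Finally, a segment from $0$ of length less than $s/2$ lifts to a curve from $x_j$ of length less than $s$.
\end{proof}

\section{Averaging}\label{sec:av}

In this section we prove the following local form of Theorem \ref{thm:main} and draw its consequences for smoothings.

\begin{prop}\label{prop:av}
Let $M$ have sectional curvature $\le1$ and injectivity radius $\ge r$.
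Let $E\subset M$ be a Borel set, $0<s\le r$, and $E_s$ the open $s$-neighborhood of $E$.
Then
\[w(s)\int_E\bigl(n(n-1)-\Sc\bigr)\le\int_{E_s}\bigl(\vol B(x,s)-v(s)\bigr)\,dx.\]
\end{prop}

\begin{proof}
\step{Step 1}
We first work along one geodesic.
Let $\Psi_t$ be the geodesic flow on the unit tangent bundle $SM$, and set
\[P(\xi)=n-1-\Ric(\xi,\xi)\ge0\qquad(\xi\in SM).\]
Fix $\xi$.
For $0<t<r$, let $J(\xi,t)$ be the volume density in polar coordinates at $\exp(t\xi)$, and let $S(t)$ be the shape operator of the geodesic sphere at this point.
By Hessian comparison, $W=S-\cot t\cdot I$ is nonnegative.
The trace of the Riccati equation reads
\[(\tr W)'+2\cot t\,\tr W+|W|^2=P(\Psi_t\xi).\]
The function $\lambda(t)=J(\xi,t)/\sin^{n-1}t$ satisfies $\lambda(0)=1$ and $\lambda'=\lambda\tr W$.
Hence $\lambda$ is nondecreasing, $\lambda\ge1$, and
\[\lambda''+2\cot t\,\lambda'=\lambda\bigl(G(W)+P(\Psi_t\xi)\bigr).\]
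Put $y=(\lambda-1)\sin t$.
Then $y(0)=y'(0)=0$, and since $G(W)\ge0$,
\begin{equation}\label{eq:ode}
y''+y=\lambda\bigl(G(W)+P(\Psi_t\xi)\bigr)\sin t\ge P(\Psi_t\xi)\sin t.
\end{equation}
We have $y(t)=\int_0^t\sin(t-\tau)(y''+y)(\tau)\,d\tau$, and the kernel is nonnegative because $t<\pi$.
Therefore
\begin{equation}\label{eq:jac}
J(\xi,t)-\sin^{n-1}t\ge\sin^{n-2}t\int_0^t\sin(t-\tau)\sin\tau\,P(\Psi_\tau\xi)\,d\tau.
\end{equation}

\step{Step 2}
Now we average.
For $0<\tau<s$, the set $\Psi_\tau(SM|_{E_s})$ contains $SM|_E$.
Since $P\ge0$ and the geodesic flow preserves the Liouville measure,
\[\int_{SM|_{E_s}}P\circ\Psi_\tau\ge\int_{SM|_E}P=\omega_n\int_E\bigl(n(n-1)-\Sc\bigr).\]
Integrate \eqref{eq:jac} over $\xi\in SM|_{E_s}$ and $t\in(0,s)$.
As $s$ does not exceed the injectivity radius, the left-hand side gives $\int_{E_s}(\vol B(x,s)-v(s))\,dx$.
The proposition follows from
\[\int_0^t\sin(t-\tau)\sin\tau\,d\tau=\tfrac12(\sin t-t\cos t).\qedhere\]
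\end{proof}

The monotonicity of $\lambda$ also gives the classical fact that
\[\Theta(x,s):=\frac{\vol B(x,s)}{v(s)}\]
is at least $1$ and nondecreasing in $s\in(0,r]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Theta\ge1$ and the volume is finite, $M$ is compact.
Proposition \ref{prop:av} with $E=M$ and $s=r$ is the first inequality in \eqref{eq:main}.
The second follows from $v(r)\le\vol B(x,r)\le V$.

If $K\equiv1$, both sides of the first inequality vanish.
Conversely, equality there forces equality in \eqref{eq:ode} for all $\xi$ and $t$, and hence $(\lambda(t)-1)P(\Psi_t\xi)=0$.
If $P(\xi)>0$, both factors are positive for small $t>0$ by \eqref{eq:jac}.
Thus $P\equiv0$, which together with $K\le1$ means $K\equiv1$.

For optimality, take the round sphere of curvature $1-\varepsilon$.
There $n(n-1)-\Sc=n(n-1)\varepsilon$ and
\[J(\xi,t)=\left(\sin t+\frac\varepsilon2(\sin t-t\cos t)+O(\varepsilon^2)\right)^{n-1}.\]
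So $\vol B(x,r)-v(r)=n(n-1)\varepsilon\,w(r)+O(\varepsilon^2)$, and the ratio of the two sides tends to $1$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loc}]
For every plane $\sigma$ we have $0\le1-K(\sigma)\le n(n-1)-\Sc$.
Hence $|\Rm|\le c(n)(1+n(n-1)-\Sc)$.
Proposition \ref{prop:av} with $E=B(p,s)$ gives
\[\int_{B(p,s)}|\Rm|\le c(n)\left(\vol B(p,s)+\frac{(\vol B(p,3s))^2}{w(s)}\right).\]
It remains to use $\vol B(p,3s)\le\Theta(p,r)v(3s)$ and $\Theta(p,r)\ge1$.
\end{proof}

Theorem \ref{thm:conv} assumes no volume bound, because one holds automatically.
This is known (cf.\ \cite[1.5, \S12]{LN:geo}), but we include a short proof.

\begin{lem}\label{lem:vol}
Let $(M_j,o_j)\to(X,o)$ be a smoothing and $R>0$.
There is $C$ such that for all $j$, $y\in B(o_j,R)$, and $0<s\le r/30$,
\begin{equation}\label{eq:uni}
\vol B(y,s)\le Cs^n,\qquad\int_{B(y,s)}|\Rm|\le Cs^{n-2}.
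\end{equation}
\end{lem}

\begin{proof}
Put $r_0=r/10$.
By the monotonicity of $\Theta$ and Corollary \ref{cor:loc} with $r_0$ in place of $r$, it suffices to bound $\Theta(y,r_0)$.
Suppose $\Theta(y_j,r_0)\to\infty$ along a subsequence, where $y_j\in B(o_j,R)$.

Starting from $(z,t)=(y_j,r_0)$, replace $(z,t)$ by $(z',t/2)$ as long as there is $z'\in\bar B(z,t)$ with $\Theta(z',t/2)>2\Theta(z,t)$.
The centers stay in $\bar B(y_j,2r_0)$, where $\Theta$ is bounded for each fixed $j$.
So the process stops at a pair $(z_j,t_j)$ with
\[\Theta(z_j,t_j)\to\infty,\qquad\Theta(\,\cdot\,,t_j/2)\le2\Theta(z_j,t_j)\quad\text{on }\bar B(z_j,t_j).\]
For $t\le r_0$, the radial contraction maps $B(z_j,r_0)$ onto $B(z_j,t)$ and is $(2t/r_0)$-Lipschitz by comparison.
Since $X$ is proper, it follows that the balls of any fixed radius around $z_j$ in $t_j^{-1}M_j$ are uniformly totally bounded.
Thus a subsequence is a smoothing $(t_j^{-1}M_j,z_j)\to(Y,z)$.

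Let $\nu$ be a partial limit of the volume measures on the unit balls around $z_j$ in $t_j^{-1}M_j$, normalized to have mass $1$.
The choice of $(z_j,t_j)$ and the monotonicity of $\Theta$ give $\nu(B(y,s))\le c(n)s^n$ for all $y\in Y$ and small $s$.
So $\nu(Y\setminus Y^\circ)=0$ by \eqref{eq:null}.
On the other hand, the volumes of these unit balls tend to infinity, whereas the volume near any point of $Y^\circ$ stays bounded by Lemma \ref{lem:chart}.
So $\nu(Y^\circ)=0$ as well, which contradicts $\nu(Y)=1$.
\end{proof}

\section{Proof of convergence}\label{sec:prf}

We now prove Theorem \ref{thm:conv}.
Fix a smoothing $M_j\to X$ and put $m=n-2$.
Let $\mu_j$ denote either the measures $\Sc\cdot\vol$, or the measures $\mathfrak q_{M_j}(f^j;h^j)$ for fixed lifts of two tuples $f,h$ of test functions.
In both cases $|\mu_j|\le C|\Rm|\cdot\vol$.
By \eqref{eq:uni}, every subsequence of $\mu_j$ has a weakly convergent subsequence, so we have to show that the partial limit $\mu$ is unique.
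We do this on $X''$, $X'$, and $X^\circ$ in Steps 1, 2, and 3, respectively.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\step{Step 1}
By \eqref{eq:uni}, we have
\begin{equation}\label{eq:mor}
|\mu|(B(x,s))\le Cs^m
\end{equation}
for small $s$, locally uniformly in $x$.
Thus $\mu$ vanishes on every $\Hm^m$-null set, and in particular on $X''$ by \eqref{eq:null}.

\step{Step 2}
Next we prove the formulas in (2) for $\mu$.
Fix $x\in X'$ and write points of $T_x=\R^m\times C_\theta$ as $(z,y)$, with $|y|$ the distance from $y$ to the vertex.
Set $\beta=2$ in the case of scalar curvature and $\beta=\det(\langle\nabla^\top f_k,\nabla^\top h_l\rangle)(x)$ in the other case.
Let $\varphi(t)=\max\{1-t,0\}$.
By \eqref{eq:mor}, Theorem \ref{thm:LN}, and Lemma \ref{lem:den}, it suffices to show that
\begin{equation}\label{eq:den}
s_i^{-m}\int\varphi(|x\cdot|/s_i)\,d\mu\to(2\pi-\theta)\beta\int_{\R^m}\varphi(|z|)\,dz
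\end{equation}
for every sequence $s_i\searrow0$.
For $m=0$, we regard $\R^0$ as a point of mass $1$ and empty determinants as $1$.

Let $u_l,\bar u_l$ ($1\le l\le m$) be strainer functions at $x$.
Choose $j=j(i)$ increasing so fast that the following hold.
\begin{itemize}
\item The manifolds $N_i=s_i^{-1}M_{j}$ with base points $p_i=x_j$ converge to $T_x$.
\item The functions $b_l=s_i^{-1}u_l$ on $N_i$ converge locally uniformly to the coordinates $z_l$.
\item The left-hand side of \eqref{eq:den} differs from $s_i^{-m}\int_{M_j}\varphi(|x_j\cdot|/s_i)\,d\mu_j$ by $o(1)$.
\end{itemize}
Put $\bar b_l=s_i^{-1}\bar u_l$ and $b=(b_1,\dots,b_m)$.
Until the end of this step we work in $N_i$, on a ball $B=B(p_i,R)$ of arbitrary fixed radius, and let $i\to\infty$.

On $B$ we have $K\le s_i^2$, and both $\vol B$ and $\int_B|\Rm|$ are bounded by \eqref{eq:uni}.
The ball $B$ shrinks to $x$ in the original scale, so \eqref{eq:str1} and \eqref{eq:str2} hold on $B$ for $b_l,\bar b_l$ with $\varepsilon=o(1)$.
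In particular, $b$ is a submersion whose Jacobian tends to $1$ uniformly.
Its fibers $\Sigma=\Sigma_z=b^{-1}(z)\cap B$ are smooth surfaces.

The volume measures of $N_i$ converge to $\Hm^n$ on $T_x$.
Indeed, any partial limit is absolutely continuous by \eqref{eq:uni}.
It has density $1$ off the axis $\{|y|=0\}$ by Lemma \ref{lem:chart}, applied to the smoothing $N_i\to T_x$.

Let $K_\Sigma$ and $\II$ be the intrinsic curvature and the second fundamental form of the fibers.
Let $\Pi=\langle\omega,\cdot\rangle\langle\omega,\cdot\rangle$, where $\omega$ is a unit bivector tangent to the fiber.

\begin{clm}\label{clm:fib}
The quantities $\II$, $\Rm-\frac12\Sc\cdot\Pi$, and $K_\Sigma-\frac12\Sc$ tend to $0$ in $L^1(B)$.
\end{clm}

\begin{proof}
For $m=0$ they vanish, so let $m\ge1$.
Apply \eqref{eq:lap} to the convex function $b_l+\bar b_l$, whose gradient tends to $0$, with a cutoff function equal to $1$ on $B$.
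We obtain $\int_B\Delta b_l\to0$ for every $R$.
Since $\langle\II,\nabla b_l\rangle=-\Hess b_l$ on $T\Sigma$, this proves the assertion for $\II$.

Now apply \eqref{eq:boc} to $u=b_l$ and to $u=\sum b_l$.
The right-hand side tends to $0$, while $G(u)\ge0$ and $\Ric\le(n-1)s_i^2$.
Hence
\begin{equation}\label{eq:small}
\int_BG\Bigl(\sum b_l\Bigr)\to0,\qquad\int_B|\Ric(\nabla b_l,\nabla b_l)|\to0.
\end{equation}
Let $e_1,\dots,e_m$ be the Gram-Schmidt orthonormalization of $\nabla b_1,\dots,\nabla b_m$.
As $e_l-\nabla b_l\to0$ uniformly and $\Rm$ is bounded in $L^1(B)$, we also have $\int_B|\Ric(e_l,e_l)|\to0$.
Apply Lemma \ref{lem:alg} to the difference between $\Rm$ and the tensor of constant curvature $s_i^2$.
It gives
\[\limsup_{i\to\infty}\int_B|\Rm-\tfrac12\Sc\cdot\Pi|\le C\eta\]
for every $\eta>0$, with $C$ independent of $\eta$.
This is the second assertion.

Finally, the Gauss equation reads
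\[K_\Sigma-K(T\Sigma)=\sum_{k,l}\gamma_{kl}D(\Hess b_k,\Hess b_l),\]
where $(\gamma_{kl})$ is the inverse of the Gram matrix of the $\nabla b_l$, and $D$ is computed in an orthonormal basis of $T\Sigma$.
The right-hand side tends to $0$ in $L^1(B)$ by \eqref{eq:mix} and \eqref{eq:small}.
So the third assertion follows from the second.
\end{proof}

\begin{clm}\label{clm:gb}
The measures $\frac12\Sc\cdot\vol$ on $N_i$ converge weakly to $(2\pi-\theta)\Hm^m$ restricted to the axis of $T_x$.
\end{clm}

\begin{proof}
Fix $T>0$ and take $R=10T$.
For $|z|\le T$, lift the segment from $0$ to $z$ horizontally with respect to $b$, starting at $p_i$, and let $c(z)\in\Sigma_z$ be the endpoint.
Then $|p_ic(z)|\le(1+o(1))|z|$ and $b(c(z))=z$.
Hence $c(z)$ converges, uniformly in $z$, to the point of the axis with coordinate $z$.
The continuous function
\[\rho(q)=|q\,c(b(q))|,\qquad q\in B,\quad|b(q)|\le T,\]
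therefore converges uniformly to $|y|$.

On $\Sigma_z$, the function $\rho$ is the ambient distance from $c(z)$.
By \eqref{eq:str2} with $p=c(z)$, the gradient of this distance function is almost orthogonal to every $\nabla b_l$ along $\Sigma_z\setminus\{c(z)\}$.
Thus
\begin{equation}\label{eq:grad}
|\nabla^\Sigma\rho|\to1\quad\text{uniformly on the sets }\Sigma_z\setminus\{c(z)\}.
\end{equation}
For $0<t\le T$, the set $\Sigma_z\cap\{\rho\le t\}$ lies in $B(p_i,3T)$ and is compact.
The only critical point of $\rho^2$ on it is the nondegenerate minimum $c(z)$, so it is a disk.
The Gauss-Bonnet theorem gives
\begin{equation}\label{eq:gb}
\int_{\Sigma_z\cap\{\rho\le t\}}K_\Sigma=2\pi-\int_{\Sigma_z\cap\{\rho=t\}}\kappa,\qquad\kappa=\di_\Sigma\frac{\nabla^\Sigma\rho}{|\nabla^\Sigma\rho|}.
\end{equation}

We need an $L^1$ bound on $\kappa$.
If $\tau$ is a unit tangent vector of the level curve, the convexity of $|c(z)\cdot|$ yields
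\[\kappa=\frac{\Hess|c(z)\cdot|(\tau,\tau)+\langle\II(\tau,\tau),\nabla|c(z)\cdot|\rangle}{|\nabla^\Sigma\rho|}\ge-2|\II|.\]
So $|\kappa|\le\kappa+4|\II|$.
Moreover, for $\chi\in C_c^\infty(0,T)$ the divergence theorem gives
\begin{equation}\label{eq:parts}
\int_{\Sigma_z}\chi(\rho)\kappa=-\int_{\Sigma_z}\chi'(\rho)|\nabla^\Sigma\rho|.
\end{equation}
By the coarea formula for $b$ and Claim \ref{clm:fib}, it follows that for each fixed $\chi\ge0$,
\begin{equation}\label{eq:kappa}
\int_{|z|\le T}dz\int_{\Sigma_z}\chi(\rho)|\kappa|\le C.
\end{equation}

Let $\psi$ be a smooth function with compact support in $[0,T)$ that is constant near $0$.
Multiply \eqref{eq:gb} by $-\psi'(t)$, integrate in $t$, and use \eqref{eq:parts} with $\chi=\psi'$.
This gives
\[\int_{\Sigma_z}\psi(\rho)K_\Sigma=2\pi\psi(0)-\int_{\Sigma_z}\psi''(\rho)|\nabla^\Sigma\rho|+\int_{\Sigma_z}\psi'(\rho)\kappa\,(|\nabla^\Sigma\rho|-1).\]
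Integrate this against a continuous function $\zeta(z)$ supported in $\{|z|<T\}$.
The last term contributes $o(1)$ by \eqref{eq:grad} and \eqref{eq:kappa}.
For the middle term we use the coarea formula, the convergence of volume, and
\[\int_{C_\theta}\psi''(|y|)\,dy=\theta\int_0^\infty t\psi''(t)\,dt=\theta\psi(0).\]
For the left-hand side we use the coarea formula and Claim \ref{clm:fib}.
We conclude that every partial limit $\sigma$ of $\frac12\Sc\cdot\vol$ satisfies
\[\int\zeta(z)\psi(|y|)\,d\sigma=(2\pi-\theta)\psi(0)\int_{\R^m}\zeta.\]
Since $K\le s_i^2$, the measure $\sigma$ is nonpositive.
Taking $\zeta,\psi\ge0$ with $\psi(0)=0$, and $T$ arbitrary, we see that $\sigma$ is concentrated on the axis.
Taking $\psi(0)=1$ then identifies it.
\end{proof}

We can now verify \eqref{eq:den}.
The measure $s_i^{-m}\mu_j$ is either $\Sc\cdot\vol$ on $N_i$ or $\mathfrak q_{N_i}(s_i^{-1}f^j;s_i^{-1}h^j)$.
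In the first case \eqref{eq:den} follows directly from Claim \ref{clm:gb}.
In the second case, by Claim \ref{clm:fib}, the density of this measure differs by $o(1)$ in $L^1(B)$ from
\[\tfrac12\Sc\cdot\det\bigl(\langle\nabla(s_i^{-1}f_k^j),\nabla b_l\rangle\bigr)\det\bigl(\langle\nabla(s_i^{-1}h_k^j),\nabla b_l\rangle\bigr).\]
These inner products equal $\langle\nabla f_k^j,\nabla u_l\rangle$ and $\langle\nabla h_k^j,\nabla u_l\rangle$ computed in $M_j$.
Since $B$ shrinks to $x$, Definition \ref{dfn:lift} shows that the product of the determinants tends to $\beta$ uniformly on $B$.
So \eqref{eq:den} again follows from Claim \ref{clm:gb}.

\step{Step 3}
We turn to $X^\circ$.
This set need not be open, so we introduce some terminology for convergence on a Borel set.
Let $\Omega\subset\R^n$ be open, and let $\Omega^\circ\subset\Omega$ be a Borel set with $\Hm^{n-1}(\Omega\setminus\Omega^\circ)=0$.
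A sequence $A_j$ of continuous functions on $\Omega$ is called
\begin{itemize}
\item \textit{tame} if it is uniformly bounded and $A_j(y_j)$ converges whenever $y_j\to y\in\Omega^\circ$;
\item \textit{determined} if it is bounded in $L^1_{\mathrm{loc}}$ and all partial limits of the measures $A_j\,dy$ have the same restriction to $\Omega^\circ$.
\end{itemize}
For tensors these words refer to the components.
Determined sequences form a vector space, and we have two rules.
\begin{enumerate}
\item[(a)] A sequence that is bounded in $L^1_{\mathrm{loc}}$ and converges in the sense of distributions is determined.
\item[(b)] The product of a tame sequence and a determined sequence is determined.
\end{enumerate}
The first is clear, and the second follows from Lemma \ref{lem:prod}.

For a metric $g$ on $\Omega$, define symmetric forms $\Gamma_k$ and a tensor $L$ by
\begin{equation}\label{eq:GL}
\begin{split}
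\Gamma_{k,\alpha\beta}&=\tfrac12(\partial_\alpha g_{k\beta}+\partial_\beta g_{k\alpha}-\partial_kg_{\alpha\beta}),\\
L_{\alpha\beta\gamma\delta}&=\partial_\alpha\partial_\gamma g_{\beta\delta}+\partial_\beta\partial_\delta g_{\alpha\gamma}-\partial_\alpha\partial_\delta g_{\beta\gamma}-\partial_\beta\partial_\gamma g_{\alpha\delta}.
\end{split}
\end{equation}
For constant vectors $v_1,v_2$, with $D$ as in Section \ref{sec:boc}, the usual coordinate expression of curvature is
\begin{equation}\label{eq:rm}
\Rm(v_1\wedge v_2,v_1\wedge v_2)=-\tfrac12L(v_1,v_2,v_1,v_2)-\sum_{k,l}g^{kl}D(\Gamma_k,\Gamma_l).
\end{equation}

\begin{prop}\label{prop:reg}
Let $g_j$ be smooth Riemannian metrics on $\Omega$ such that
\begin{enumerate}
\item[(i)] $g_j$ and $g_j^{-1}$ are tame;
\item[(ii)] $\int_{B(y,t)}|\partial g_j|\le Ct^{n-1}$ for small $t$, uniformly in $j$ and locally uniformly in $y$;
\item[(iii)] the curvature tensors of $g_j$ and, for all constant $v_1,v_2$, the functions $D(\Gamma_k,\Gamma_l)$ are bounded in $L^1_{\mathrm{loc}}$.
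\end{enumerate}
Then the sequence of curvature tensors of $g_j$ is determined.
\end{prop}

\begin{proof}
We omit the index $j$.
By (i), $g$ converges boundedly almost everywhere, so all its derivatives converge as distributions.
By (ii) and (a), the sequence $\partial g$ is determined.
By (b), so is every product $g_{\alpha\beta}\partial_kg_{\gamma\delta}$.
By (ii) again, the partial limits of such a product vanish on $\Hm^{n-1}$-null sets, and in particular on $\Omega\setminus\Omega^\circ$.
Therefore
\begin{equation}\label{eq:first}
g_{\alpha\beta}\,\partial_kg_{\gamma\delta}\quad\text{converges weakly on all of }\Omega.
\end{equation}

The tensor $L$ has the symmetries of a curvature tensor.
Hence its components are fixed linear combinations of finitely many values $L(v_1,v_2,v_1,v_2)$.
By \eqref{eq:rm} and (iii), $L$ is bounded in $L^1_{\mathrm{loc}}$.
It is linear in $g$, so it is determined by (a).

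Let $v_3$ be a third constant vector and put $\Gamma_{v_3}=\sum_kv_3^k\Gamma_k$.
Lemma \ref{lem:div} provides an expression $E$, bilinear in $g$ and $L$ with constant coefficients, such that
\[4D(\Gamma_{v_3},\Gamma_{v_3})+E\]
is a fixed linear combination of first derivatives of the products in \eqref{eq:first}.
This sum therefore converges as a distribution.
It is bounded in $L^1_{\mathrm{loc}}$, so it is determined by (a).
As $E$ is determined by (b), so is $D(\Gamma_{v_3},\Gamma_{v_3})$.
Polarizing in $v_3$, we find that every $D(\Gamma_k,\Gamma_l)$ is determined.
Now (b) shows that the right-hand side of \eqref{eq:rm} is determined for all $v_1,v_2$.
Hence so is every component of $\Rm$.
\end{proof}

Let $x\in X^\circ$, and take the charts $F_j=(u_1,\dots,u_n)$ on $B(x_j,s)$ from Lemma \ref{lem:chart} with $\varepsilon=1$.
They converge to a bi-Lipschitz embedding $F$ of $B(x,s)$.
On $\Omega=B(0,s/4)$, the inverses $F_j^{-1}$ take values in $B(x_j,s/2)$ and converge uniformly to $F^{-1}$.
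We may thus regard the measures $\mu_j$ and their partial limits near $x$ as measures on $\Omega$.
Let $\Omega^\circ\subset\Omega$ correspond to $X^\circ$ under $F$.
By \eqref{eq:null}, its complement is $\Hm^{n-1}$-null.

Let $g_j$ be the metric of $M_j$ in the chart $F_j$.
We check the assumptions of Proposition \ref{prop:reg}.
The metrics $g_j$ are uniformly equivalent to the Euclidean metric, and $g_j^{kl}=\langle\nabla u_k,\nabla u_l\rangle$.
At a point of $X^\circ$ all directions are Euclidean, so (i) follows from Lemma \ref{lem:ang}.
Since the $u_l$ are the coordinate functions,
\[\Gamma_k=-\sum_lg_{kl}\Hess u_l,\qquad\partial_kg_{\alpha\beta}=\Gamma_{\alpha,\beta k}+\Gamma_{\beta,\alpha k}.\]
Put $u=\sum u_l$.
Convexity and \eqref{eq:mix} give
\[|\partial g_j|\le C\Delta u,\qquad|D(\Gamma_k,\Gamma_l)|\le C\,G(u).\]
By \eqref{eq:lap} with a cutoff at scale $t$ and by \eqref{eq:uni}, the integral of $\Delta u$ over a small $t$-ball is at most $Ct^{n-1}$.
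This proves (ii).
Then \eqref{eq:boc} and $\Ric\le n-1$ bound $G(u)$ in $L^1_{\mathrm{loc}}$.
Together with \eqref{eq:uni}, this proves (iii).

The density of $\mu_j$ with respect to $dy$ is a linear combination of components of $\Rm$.
Its coefficients are continuous functions of $g_j$ and of the first partial derivatives of the lifts.
For a lift $f^j$ of a single test function,
\[\partial_kf^j=\sum_lg_{kl}\langle\nabla f^j,\nabla u_l\rangle\]
is tame by Definition \ref{dfn:lift}.
So the coefficients are tame, and the density is determined by Proposition \ref{prop:reg} and (b).
Countably many such charts cover $X^\circ$.
Hence all partial limits of $\mu_j$ agree on $X^\circ$.

\step{Step 4}
Steps 1--3 show that $\mu_j$ converges.
Alternating between two smoothings of $X$, or between two lifts of a test function, gives another smoothing or lift.
So the limit is independent of these choices, and it defines $\mathfrak s_X$ and $\mathfrak q_X(f;h)$.
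A $C^1$ function of lifts is a lift of the corresponding test function.
Therefore multilinearity and the chain rule pass to the limit, and $\mathfrak q_X$ is a measure-valued tensor.
Properties (1) and (2) were proved in Steps 1 and 2.

For (3), suppose $X$ is a smooth Riemannian manifold near $x$.
Choose the points $a_l$ so close to $x$, and then $s$ so small, that $F$ is a smooth chart.
Then $\Omega^\circ=\Omega$, and by Lemma \ref{lem:ang} the limit $g$ of $g_j$ is the metric of $X$ in this chart.
Proposition \ref{prop:reg} applies to the sequence $g_1,g,g_2,g,\dots$.
It shows that the curvature tensors of $g_j$ converge weakly to that of $g$.
Now (3) follows from Lemma \ref{lem:prod}.
\end{proof}

\section{Appendix}\label{sec:app}

It remains to prove the four lemmas quoted in Section \ref{sec:prf}.
We begin with the identity behind Proposition \ref{prop:reg}.
In it, the indices $1,2,3$ denote contraction with arbitrary constant vectors $v_1,v_2,v_3\in\R^n$, which need not be independent.

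\begin{lem}\label{lem:div}
Let $\Gamma$ and $L$ be as in \eqref{eq:GL}, and set $E=E_1+E_2$, where
\begin{align*}
E_1&=g_{13}L_{2312}+g_{23}L_{3112},\\
E_2&=\tfrac12(g_{11}L_{2323}+g_{22}L_{1313}-g_{33}L_{1212})-g_{12}L_{1323}.
\end{align*}
Then $4(\Gamma_{3,11}\Gamma_{3,22}-\Gamma_{3,12}^2)+E$ is a linear combination, with constant coefficients independent of $g$, of terms $\partial_l(g_{\alpha\beta}\partial_kg_{\gamma\delta})$.
\end{lem}

\begin{proof}
Modulo such terms,
\[\partial_kg_{\alpha\beta}\,\partial_lg_{\gamma\delta}\equiv-g_{\alpha\beta}\,\partial_k\partial_lg_{\gamma\delta}\equiv\partial_lg_{\alpha\beta}\,\partial_kg_{\gamma\delta}.\]
So this class depends only on the monomial $\xi_k\xi_lh_{\alpha\beta}h_{\gamma\delta}$ in commuting variables $\xi_k$ and $h_{\alpha\beta}=h_{\beta\alpha}$.
We may therefore represent classes by polynomials.
Set
\begin{align*}
P&=\xi_3^2(h_{11}h_{22}-h_{12}^2),\qquad Q=(\xi_1h_{23}-\xi_2h_{13})^2,\\
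S&=\xi_1\xi_3(h_{12}h_{23}-h_{13}h_{22})+\xi_2\xi_3(h_{12}h_{13}-h_{11}h_{23}).
\end{align*}
The expression $4(\Gamma_{3,11}\Gamma_{3,22}-\Gamma_{3,12}^2)$ is represented by
\[(2\xi_1h_{13}-\xi_3h_{11})(2\xi_2h_{23}-\xi_3h_{22})-(\xi_1h_{23}+\xi_2h_{13}-\xi_3h_{12})^2=P-Q+2S.\]
The expression $-E_1$ is represented by
\begin{multline*}
h_{13}(\xi_1\xi_2h_{23}+\xi_2\xi_3h_{12}-\xi_2^2h_{13}-\xi_1\xi_3h_{22})\\
+h_{23}(\xi_1\xi_3h_{12}+\xi_1\xi_2h_{13}-\xi_2\xi_3h_{11}-\xi_1^2h_{23})=S-Q.
\end{multline*}
In the polynomial representing $-E_2$, the terms containing $h_{33}$ cancel, and what remains is
\begin{multline*}
\tfrac12h_{11}(\xi_3^2h_{22}-2\xi_2\xi_3h_{23})+\tfrac12h_{22}(\xi_3^2h_{11}-2\xi_1\xi_3h_{13})\\
-h_{12}(\xi_3^2h_{12}-\xi_1\xi_3h_{23}-\xi_2\xi_3h_{13})=P+S.
\end{multline*}
Thus $-E$ is also represented by $P-Q+2S$.
\end{proof}

The next lemma was used in Claim \ref{clm:fib}.

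\begin{lem}\label{lem:alg}
Let $e_1,\dots,e_n$ be an orthonormal basis of $\R^n$, $\omega=e_{n-1}\wedge e_n$, and $\Pi=\langle\omega,\cdot\rangle\langle\omega,\cdot\rangle$.
For every $\eta>0$ there is $C(n,\eta)$ such that every algebraic curvature tensor $\Rm$ with $K\le0$ satisfies
\[|\Rm-\tfrac12\Sc\cdot\Pi|\le\eta|\Rm|+C(n,\eta)\sum_{l=1}^{n-2}|\Ric(e_l,e_l)|.\]
\end{lem}

\begin{proof}
By homogeneity and the compactness of $\{|\Rm|=1,\ K\le0\}$, it suffices to show that the left-hand side vanishes whenever the sum does.
Suppose $\Ric(e,e)=0$.
Since $K\le0$, every plane containing $e$ has curvature $0$.
For fixed $x$, the form $(y,z)\mapsto\Rm(y\wedge x,z\wedge x)$ is nonpositive and vanishes at $(e,e)$.
Hence $\Rm(e\wedge x,z\wedge x)=0$ for all $x,z$.
The trilinear form $\Rm(e\wedge x,y\wedge z)$ is therefore alternating, and so it vanishes by the first Bianchi identity.
Applying this to $e_1,\dots,e_{n-2}$, we see that $\Rm$ is a multiple of $\Pi$.
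Taking traces shows that the multiple is $\frac12\Sc$.
\end{proof}

The last two lemmas are standard measure theory.
The first uses the terminology of Step 3.

\begin{lem}\label{lem:prod}
Let $c_j$ be tame, with pointwise limit $c$ on $\Omega^\circ$.
Let $\nu_j$ be signed measures on $\Omega$ with locally uniformly bounded variations.
If $\nu_j\to\nu$ and $c_j\nu_j\to\nu'$ weakly, then $\nu'=c\nu$ on $\Omega^\circ$.
\end{lem}

\begin{proof}
Passing to a subsequence, assume $|\nu_j|\to\lambda$ weakly.
Fix $\eta>0$.
By tameness, every $y\in\Omega^\circ$ has an open neighborhood $U$ on which $|c_j-c(y)|\le\eta$ for all large $j$.
Then $|\nu'-c(y)\nu|\le\eta\lambda$ on $U$, and $|c-c(y)|\le\eta$ on $U\cap\Omega^\circ$.
So $|\nu'-c\nu|\le2\eta\lambda$ on $U\cap\Omega^\circ$.
Countably many such sets cover $\Omega^\circ$, so this inequality holds on all of $\Omega^\circ$.
Now let $\eta\to0$.
\end{proof}

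\begin{lem}\label{lem:den}
Let $\mu$ be a signed Radon measure on a proper metric space that satisfies \eqref{eq:mor} locally uniformly.
Let $S$ be a Borel set covered by countably many bi-Lipschitz images of compact subsets of $\R^m$, and let $\varphi(t)=\max\{1-t,0\}$.
Suppose that for every $x\in S$,
\[\lim_{s\to0}s^{-m}\int\varphi(|x\cdot|/s)\,d\mu=a(x)\int_{\R^m}\varphi(|z|)\,dz.\]
Then $\mu=a\,\Hm^m$ on $S$.
\end{lem}

\begin{proof}
If $m=0$, then $S$ is countable and $a(x)=\mu(\{x\})$.
Let $m\ge1$.
By \eqref{eq:mor}, locally $|\mu|\le C\Hm^m$.
Since $S$ is $\sigma$-finite for $\Hm^m$, we have $\mu=\tilde a\,\Hm^m$ on $S$ for some Borel function $\tilde a$.
By Lusin's theorem, $S$ is, up to a null set, a countable union of compact rectifiable sets $A$ of finite measure on which $\tilde a$ is continuous.
At $\Hm^m$-almost every $x\in A$, as $s\to0$,
\[|\mu|(B(x,s)\setminus A)=o(s^m),\qquad\Hm^m(A\cap B(x,s))=(1+o(1))\,\omega_ms^m.\]
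The first statement is \cite[2.10.19(4)]{Fed}.
The second is Kirchheim's density theorem for rectifiable subsets of metric spaces \cite[Theorem 9]{Kir}.
At such a point the limit in the hypothesis equals $\tilde a(x)\int_{\R^m}\varphi(|z|)\,dz$.
Hence $a=\tilde a$ almost everywhere on $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
A. D. Alexandrov and V. A. Zalgaller, \textit{Intrinsic geometry of surfaces}, Transl. Math. Monogr. 15, Amer. Math. Soc., 1967.

\bibitem{Fed}
H. Federer, \textit{Geometric measure theory}, Springer, 1969.

\bibitem{F}
T. Fujioka, \textit{A lower bound for the curvature integral under an upper curvature bound}, arXiv:2306.11577.

\bibitem{GLL}
J. Ge, C. Li, and R. Li, \textit{Total scalar curvature under a curvature operator lower bound}, arXiv:2609.19851.

\bibitem{Gr}
L. W. Green, \textit{Auf Wiedersehensfl\"achen}, Ann. of Math. (2) \textbf{78} (1963), 289--299.

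\bibitem{Hu}
Q. Hu, \textit{Scalar curvature integrals on geodesic balls}, arXiv:2610.29596.

\bibitem{JL}
Y. Jiang and N. Li, \textit{Curvature integral, volume ratio, bi-Lipschitz for spaces with curvature bounded below}, arXiv:2609.29982.

\bibitem{Kir}
B. Kirchheim, \textit{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{Kw:q}
K.-K. Kwong, \textit{Quantitative comparison theorems in Riemannian and K\"ahler geometry}, arXiv:1904.08595.

\bibitem{Kw:av}
K.-K. Kwong, \textit{Effect of the average scalar curvature on Riemannian manifolds}, arXiv:2209.00237.

\bibitem{LP}
N. Lebedeva and A. Petrunin, \textit{Curvature tensor of smoothable Alexandrov spaces}, arXiv:2202.13420.

\bibitem{LN:geo}
A. Lytchak and K. Nagano, \textit{Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. \textbf{29} (2019), 295--342; arXiv:1804.05189.

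\bibitem{LN:top}
A. Lytchak and K. Nagano, \textit{Topological regularity of spaces with an upper curvature bound}, J. Eur. Math. Soc. \textbf{24} (2022), 137--165; arXiv:1809.06183.

\bibitem{Per}
G. Perelman, \textit{DC structure on Alexandrov space}, preprint, 1994.

\bibitem{Pet}
A. Petrunin, \textit{An upper bound for the curvature integral}, St. Petersburg Math. J. \textbf{20} (2009), 255--265.

\bibitem{Tar}
L. Tartar, \textit{Compensated compactness and applications to partial differential equations}, Nonlinear analysis and mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
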